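\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\bS{\mathbb{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\fn{\mathfrak{n}}
\newcommand\CC{\mathrm{C}}
\newcommand\DD{\mathrm{D}}
\newcommand\HH{\mathrm{H}}
\newcommand\z{\mathrm{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\cone{\mathrm{cone}}
\newcommand\coker{\operatorname{coker}}
\newcommand\mc{\mathrm{MC}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\del{\mathrm{Del}}
\newcommand\ddel{\underline{\mathrm{Del}}}
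\newcommand\uE{\underline{E}}
\newcommand\hq{/\!\!/}
\newcommand\pd{\partial}
\newcommand\bt{\bullet}
\newcommand\by{\times}
\newcommand\ten{\otimes}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that a homogeneous, levelwise formally smooth functor to quasi-comonoids determines a homogeneous, formally quasi-smooth derived moduli functor, whose cohomology is that of the cosimplicial tangent space. The argument works for simplicial rings in all characteristics, and for chain algebras over $\Q$. Both quasi-smoothness and the calculation of cohomology come from one elementary lifting lemma for torsors.
\end{abstract}

\title{Derived moduli functors from torsors of quasi-comonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{dmc}, Pridham constructed derived moduli stacks from differential graded Lie algebras, from cosimplicial groups and, most generally, from quasi-comonoids. The main general result is in \S 5.4 of that paper. It says that the Maurer--Cartan and Deligne functors of a homogeneous, levelwise formally smooth quasi-comonoid are homogeneous and formally quasi-smooth, and it identifies their cohomology. This is what allows Lurie's Representability Theorem to be applied to finite schemes, coherent sheaves, polarised projective schemes and finite group schemes in \cite{dmc} \S 6. We state the result in full as Theorem \ref{main}, and prove it directly.

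The original proof rests on a good deal of theory. From \cite{monad}, it takes a model structure on simplicial quasi-comonoids for which the Maurer--Cartan functor is right Quillen, and a calculation of homotopy groups in the abelian case. From \cite{drep}, it takes a theorem on simplicial enrichments of functors, a comparison of their cohomology groups, and an obstruction theory. These are needed for an induction showing that the Reedy matching maps are formally smooth. The closest other treatments we know are the versions for Artinian local rings in \cite{ddt2} Propositions 4.3, 4.6 and 4.7 and \cite{higher} Proposition 2.17, where smoothness of matching maps also plays a part.

By contrast, we use only basic facts about simplicial sets and polynomial forms. A Maurer--Cartan element is a sequence of maps from cubes, subject to relations of two kinds. The first kind prescribes each map on the boundary of its cube, and the second prescribes its codegeneracies. Our observation is that when lifting along a torsor, relations of the second kind can be ignored, because an explicit correction restores them afterwards. What remains is an ordinary lifting problem for simplicial sets. Square-zero extensions of rings give towers of torsors, so quasi-smoothness follows. The coboundary map on simplicial cochains is also a torsor, and the same lemma then shows that integration over cubes computes the cohomology.

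Several ingredients are borrowed. The cubical relations go back to Lada \cite{loop}. The object $\Xi$ which encodes them is from \cite{monad}, and Lemma \ref{boundary} is the elementary content of its cofibrancy. The correction in Lemma \ref{lifting} is the classical one for cosimplicial groups, as in the proof of \cite{dmc} Lemma 4.7; the point here is that it needs only a group acting on the quasi-comonoid. That action is Schlessinger's \cite{Sch}, and was applied to underived Maurer--Cartan elements in \cite{sdc}. We follow \cite{dmc} in working over one underived point at a time, and in the factorisation used for Lemma \ref{borel}. The boundary calculation in Proposition \ref{integral} is a linear form of the one behind Adams' cobar construction \cite{adams}. For differential graded Lie algebras in characteristic $0$, Berglund \cite{berglund} has given short proofs of analogous fibration properties by a different method, based on orbits of the gauge group.

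The two statements labelled as theorems in \cite{dmc} are variants of Lurie's theorem, recalled there as background from \cite{drep}. We neither use nor reprove them, and we do not revisit the checks specific to individual moduli problems. Numbered references to \cite{dmc} are to the arXiv version.

Section \ref{background} gives the definitions, lists the standard facts we assume, and states the theorem. Section \ref{torsorsn} involves no rings. It contains the lifting lemma (Lemma \ref{lifting}) and its two main consequences, Corollary \ref{fibration} and Proposition \ref{integral}. In Section \ref{modulisn}, these are applied to extensions of rings to prove the theorem.

\tableofcontents

\section{Background on quasi-comonoids and derived rings}\label{background}

\subsection{Simplicial sets}

Write $\bS$ for the category of simplicial sets, in which we regard sets as constant objects. Fibrations are Kan fibrations. Besides the Dold--Kan correspondence and its cosimplicial dual, we assume the following facts.

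\begin{enumerate}
\item[(S1)] If a simplicial group $G$ acts freely on $X$, then $X \to X/G$ is a fibration, whose pullback to any simplex is a trivial $G$-bundle (\cite{sht} \S V.2). It is a trivial fibration if $G$ is contractible.
\item[(S2)] If $S \subset T$ is anodyne and $S' \subset T'$ is any inclusion, then the inclusion $(T\by S')\cup(S \by T') \subset T \by T'$ is anodyne (\cite{sht} \S I.4).
\item[(S3)] A surjection $G \to H$ of simplicial groups induces a fibration $\bar{W}G \to \bar{W}H$ of classifying spaces, which is trivial if the kernel is contractible (\cite{sht} \S\S V.4 and V.6).
\end{enumerate}

\begin{definition}
For a $G$-space $X$, let $X\hq G$ be the bundle over $\bar{W}G$ with fibre $X$ associated to the universal $G$-bundle. Its set of $k$-simplices is $X_k \by G_{k-1}\by\dots\by G_0$.
\end{definition}

This is the space $\bar{W}[X/G]$ of \cite{dmc}. The construction preserves limits in the pair $(X,G)$, and $\pi_0(X \hq G)=(\pi_0X)/G_0$. For constant $X$ and $G$, it gives the nerve of the action groupoid.

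\begin{lemma}\label{borel}
Take a surjection $G \to H$ of simplicial groups, and an equivariant fibration $p\colon X \to Y$ from a $G$-space to an $H$-space. Then $X\hq G \to Y \hq H$ is a fibration. It is trivial if $p$ is trivial and $\ker(G \to H)$ is contractible.
\end{lemma}
\begin{proof}
Factorise the map through $Y \hq G$. A lifting problem for a horn or boundary of $\Delta^k$ against $X \hq G \to Y \hq G$ lies over a single simplex of $\bar{W}G$. By (S1), it is thus a lifting problem against $p \by \id\colon X \by \Delta^k \to Y \by \Delta^k$. The map $Y \hq G \to Y \hq H$ is a pullback of $\bar{W}G \to \bar{W}H$, so is dealt with by (S3).
\end{proof}

For an abelian group $M$, let $M[-q]$ be $M$ placed in chain degree $q$, and let $\cone(M)[-q]$ be the complex $\id\colon M \to M$ in degrees $q+1$ and $q$.

\begin{definition}
Let $\cL^q(M)$ be the simplicial abelian group whose $k$-simplices are the normalised $M$-valued $q$-cochains on $\Delta^k$. Let $\cK^q(M) \subset \cL^q(M)$ consist of the cocycles.
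\end{definition}

A map $T \to \cL^q(M)$ is then a normalised $q$-cochain on $T$. The groups $\cL^q(M)$ and $\cK^q(M)$ correspond under Dold--Kan to $\cone(M)[-q]$ and $M[-q]$, and the coboundary $\delta\colon \cL^q(M) \to \cK^{q+1}(M)$ is surjective with kernel $\cK^q(M)$. See \cite{may} \S\S 23--24.

\subsection{Quasi-comonoids}

Let $\Delta_{**}$ be the category of ordinals $[n]$, for $n \ge 0$, and non-decreasing maps preserving both endpoints. Two such maps $\theta,\phi$ can be joined end to end, giving a map $\theta \vee \phi$. Every morphism is a sequence of codegeneracies $\sigma^j\colon [n] \to [n-1]$ ($0 \le j<n$) followed by a sequence of inner cofaces $\pd^i\colon [n-1] \to [n]$ ($0<i<n$).

\begin{definition}
A \emph{quasi-comonoid} is a functor $[n] \mapsto X^n$ from $\Delta_{**}$ to sets, with an associative product $*\colon X^m \by X^n \to X^{m+n}$ and a unit $1 \in X^0$, such that
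\[
(\theta\vee\phi)(x*y)=\theta x * \phi y.
\]
We call $X^n$ the $n$th level, and write $QM^*$ for the category of quasi-comonoids.
\end{definition}

This is the definition of \cite{monad} \S 1.1; written out on generators, it is \cite{dmc} Definition 5.1.

An \emph{abelian} quasi-comonoid $V$ is an abelian group object in $QM^*$. If $0_n$ denotes the zero of $V^n$, then the unit is $0_0$, and
\begin{equation}\label{additive}
u*v=u*0_n+0_m*v \qquad (u \in V^m,\ v \in V^n).
\end{equation}
Such a $V$ is a cosimplicial abelian group, with outer cofaces $\pd^0v:=0_1*v$ and $\pd^{n+1}v:=v*0_1$ on $V^n$. Indeed, a non-decreasing map $\theta\colon [m] \to [n]$ with $\theta(0)=r$ and $\theta(m)=n-s$ acts by $v \mapsto 0_r*(\theta-r)(v)*0_s$, and this is functorial because all operations preserve zeros. We write $\z^*V$ and $\HH^*V$ for the cocycles and cohomology of $d=\sum(-1)^i\pd^i$. The normalised subcomplex $N^nV:=\bigcap_j\ker\sigma^j$ has the same cohomology.

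\subsubsection{Maurer--Cartan}

Let $I:=\Delta^1$. Each set $I_k$ is totally ordered, with least element $0$ and greatest element $1$, and the simplicial operations preserve $0$, $1$ and minima.

\begin{definition}
Define a simplicial quasi-comonoid $\Xi$ by
\begin{gather*}
\Xi^n:=\{(t_0,\dots,t_n) \in I^{n+1} : t_0=t_n=0\},\\
(\theta t)_j:=\min\{t_i : \theta(i)=j\}, \qquad s*t:=(s_0,\dots,s_{m-1},0,t_1,\dots,t_n),
\end{gather*}
where $\min\emptyset=1$.
\end{definition}

Thus $\Xi^0$ is a point, and $\Xi^n$ is the cube $I^{n-1}$ for $n \ge 1$. Its boundary $\pd\Xi^n$ is the union, over $0<i<n$, of the faces
\[
\{t_i=0\}=\Xi^i*\Xi^{n-i}\cong \Xi^i\by\Xi^{n-i}, \qquad \{t_i=1\}=\pd^i\Xi^{n-1}\cong\Xi^{n-1}.
\]

\begin{definition}
For a simplicial quasi-comonoid $X$, define $\mmc(X) \in \bS$ by letting a map $f\colon T \to \mmc(X)$ be a sequence of maps $f^n\colon T \by \Xi^n \to X^n$ with
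\begin{equation}\label{mceq}
f^0=1, \qquad f(\theta t)=\theta f(t), \qquad f(s*t)=f(s)*f(t).
\end{equation}
Here and below we suppress the variable in $T$. Set $\mc(X):=\mmc(X)_0$.
\end{definition}

Putting $\omega_n=f^{n+1}$ recovers the equations of \cite{dmc} Definition 5.4. If $X$ is simplicially constant, then because the cubes are connected, $\mmc(X)$ is just the set of morphisms $\bt \to X$ from the one-point quasi-comonoid. This set is
\[
\mc(X)=\{\omega \in X^1 : \sigma^0\omega=1,\ \pd^1\omega=\omega*\omega\}.
\]

\subsubsection{The gauge action}

The simplicial group $G(X)$ of units of $X^0$ acts on $X$ by the automorphisms $x \mapsto g*x*g^{-1}$, and hence acts on $\mmc(X)$.

\begin{definition}
Set $\ddel(X):=\mmc(X)\hq G(X)$ and $\del(X):=\mc(X)\hq G(X)_0$.
\end{definition}

All four functors $\mmc$, $\mc$, $\ddel$, $\del$ preserve limits.

\subsection{Derived rings}

Fix a commutative ring $R$, and let $\Alg_R$ be the category of commutative $R$-algebras. We work either with simplicial commutative $R$-algebras or, if $\Q \subset R$, with graded-commutative chain $R$-algebras in non-negative degrees. In the simplicial case, chain complex notation is interpreted by Dold--Kan. In either case, $d\cN^{\flat}_R$ denotes the category of those $A$ which are bounded as complexes and for which $\ker(A \to \HH_0A)$ is nilpotent.

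\begin{definition}
A surjection $A \to B$ with kernel $J$ is a \emph{square-zero extension} if $J^2=0$. It is a \emph{tiny acyclic extension} if $\ker(A \to \HH_0A)\cdot J=0$ and $J\cong\cone(M)[-r]$ for some $\HH_0A$-module $M$ and some $r \ge 0$.
\end{definition}

\begin{definition}
A functor $F$ on $d\cN^{\flat}_R$ or $\Alg_R$ is \emph{homogeneous} if
\[
F(A\by_BD) \to F(A)\by_{F(B)}F(D)
\]
is an isomorphism for every square-zero extension $A \to B$ and every map $D \to B$. A set-valued functor on $\Alg_R$ is \emph{formally smooth} if it sends square-zero extensions to surjections. A functor $F\colon d\cN^{\flat}_R \to \bS$ is
\begin{enumerate}
\item \emph{formally quasi-presmooth} if it sends square-zero extensions to fibrations;
\item \emph{pre-homotopic} if it sends tiny acyclic extensions to surjective fibrations;
\item \emph{formally quasi-smooth} if it is formally quasi-presmooth and sends tiny acyclic extensions to trivial fibrations.
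\end{enumerate}
\end{definition}

\begin{definition}\label{Ddef}
Let $F$ be homogeneous, pre-homotopic and formally quasi-presmooth. Take $\Lambda \in \Alg_R$ and $x \in F(\Lambda)_0$. For a bounded complex $Q$ of $\Lambda$-modules in non-negative degrees, let $T_x(F,Q)$ be the fibre of $F(\Lambda \oplus Q) \to F(\Lambda)$ over $x$, where $Q^2=0$. Addition in $Q$ makes this a simplicial abelian group. For a $\Lambda$-module $M$, set
\[
\DD^i_x(F,M):=\begin{cases}
\pi_{-i}T_x(F,M) & i \le 0,\\
\coker\bigl(\pi_0T_x(F,\cone(M)[1-i]) \to \pi_0T_x(F,M[-i])\bigr) & i>0.
\end{cases}
\]
\end{definition}

We treat the two kinds of derived ring together by making both simplicial. Let $\Omega_k$ be the algebra of rational polynomial forms on $\Delta^k$, with $q$-forms in chain degree $-q$. Our last assumed fact is the following (see \cite{berglund} Lemmas 3.1 and 3.2 for short proofs).
\begin{enumerate}
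\item[(S4)] Each map $\Q \to \Omega_k$ is a quasi-isomorphism, and each simplicial vector space $\Omega^q_{\bt}$ is acyclic.
\end{enumerate}

\begin{definition}
For a simplicial algebra or module $Q$, set $Q^{\Delta}:=Q$. For a chain algebra or module $Q$, define the simplicial algebra or module $Q^{\Delta}$ by $Q^{\Delta}_k:=\z_0(Q \ten_{\Q}\Omega_k)$.
\end{definition}

In the notation of \cite{dmc}, $A^{\Delta}_k$ is $(A^{\Delta^k})_0$. We have $Q^{\Delta}_0=Q_0$, and $M^{\Delta}=M$ for $M$ concentrated in degree $0$. For ideals $J,J'$, we have $J^{\Delta}\cdot (J')^{\Delta} \subset (JJ')^{\Delta}$.

\begin{lemma}\label{forms}
The functor $Q \mapsto Q^{\Delta}$ is exact, and $(\cone(M)[-r])^{\Delta}$ is acyclic. There is a natural surjection $M[-i]^{\Delta} \to \cK^i(M)$ with acyclic kernel.
\end{lemma}
\begin{proof}
Only the chain case needs proof. By (S4), $\Omega_k=\Q\oplus\bar{\Omega}_k$ with $\bar{\Omega}_k$ contractible, so $Q \ten \bar{\Omega}_k$ has a contracting homotopy natural in $Q$. Hence $Q^{\Delta}_k=Q_0\oplus\z_0(Q\ten\bar{\Omega}_k)$ is a natural retract of $(Q \ten \Omega_k)_0$, so is exact in $Q$.

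Next, $(\cone(M)[-r])^{\Delta}\cong M \ten \Omega^r_{\bt}$, which is acyclic by (S4). The exact sequences
\[
0 \to M[1-i]^{\Delta} \to (\cone(M)[1-i])^{\Delta} \to M[-i]^{\Delta} \to 0
\]
now show inductively that the only homotopy group of $M[-i]^{\Delta}$ is $M$, in degree $i$. Since $\Omega^i_k=0$ for $k<i$, the normalisation of $M[-i]^{\Delta}$ vanishes below degree $i$. It therefore projects onto its homology $M[-i]$, and Dold--Kan gives the required surjection.
\end{proof}

\subsection{The main theorem}

From now on, $E\colon \Alg_R \to QM^*$ is a homogeneous functor with each $E^n$ formally smooth. We apply $E$ to simplicial algebras degreewise, and set $\uE(A):=E(A^{\Delta})$ for $A \in d\cN^{\flat}_R$.

\begin{definition}\label{Cdef}
Take $\Lambda \in \Alg_R$ and $\omega \in \mc(E(\Lambda))$, regarded as a morphism $\bt \to E(\Lambda)$. For an algebra map $A \to \Lambda$ and a $\Lambda$-module $M$, define quasi-comonoids
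\[
E_{\omega}(A):=E(A)\by_{E(\Lambda)}\bt, \qquad \CC_{\omega}(M):=E_{\omega}(\Lambda\oplus M).
\]
\end{definition}

Homogeneity gives
\begin{equation}\label{product}
E_{\omega}(A\by_{\Lambda}(\Lambda\oplus M))=E_{\omega}(A)\by\CC_{\omega}(M).
\end{equation}
In particular $\CC_{\omega}$ preserves finite products, so it is an additive functor from $\Lambda$-modules to abelian quasi-comonoids. The cosimplicial group $\CC_{\omega}(M)$ is the complex $\CC^{\bt}_{\omega}(E,M)$ of \cite{dmc}.

The following comprises \cite{dmc} Proposition 5.42, Corollary 5.43 and Lemmas 5.46 and 5.47.

\begin{theorem}[Pridham]\label{main}
Let $E\colon \Alg_R \to QM^*$ be homogeneous, with each $E^n$ formally smooth.
\begin{enumerate}
\item The functors $\mmc(\uE),\ddel(\uE)\colon d\cN^{\flat}_R \to \bS$ are homogeneous and formally quasi-smooth.
\item The functors $\mc(\uE),\del(\uE)\colon d\cN^{\flat}_R \to \bS$ are homogeneous, pre-homotopic and formally quasi-presmooth.
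\item For $\Lambda \in \Alg_R$, $\omega \in \mc(E(\Lambda))$ and any $\Lambda$-module $M$, there are natural isomorphisms
\begin{align*}
\DD^i_{\omega}(\ddel(\uE),M)\cong\DD^i_{\omega}(\del(\uE),M)&\cong\HH^{i+1}\CC_{\omega}(M) \quad\text{for all } i,\\
\DD^i_{\omega}(\mmc(\uE),M)\cong\DD^i_{\omega}(\mc(\uE),M)&\cong
\begin{cases}\HH^{i+1}\CC_{\omega}(M) & i>0,\\ \z^1\CC_{\omega}(M) & i=0,\\ 0 & i<0.\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}

The case $i=0$ of the last formula is misprinted as $i=1$ in \cite{dmc} Lemma 5.46.

\section{Torsors of quasi-comonoids}\label{torsorsn}

\begin{definition}
Let $V$ be a simplicial abelian quasi-comonoid. A morphism $p\colon X \to Y$ of simplicial quasi-comonoids is a \emph{$V$-torsor} if it comes with a morphism $+\colon X \by V \to X$ of simplicial quasi-comonoids, giving a free action of each $V^n$ on $X^n$ with quotient map $p\colon X^n \to Y^n$.
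\end{definition}

For instance, a surjection of simplicial abelian quasi-comonoids is a torsor under its kernel.

\subsection{The lifting lemma}\label{liftsn}

Fix a $V$-torsor $p\colon X \to Y$, an inclusion $S \subset T$ in $\bS$, and maps
\[
g\colon T \to \mmc(Y), \qquad h\colon S \to \mmc(X) \qquad \text{with } ph=g|_S.
\]

\begin{definition}
An \emph{$n$-lift} consists of maps $f^m\colon T \by \Xi^m \to X^m$ for $0 \le m \le n$ which lift $g^m$, extend $h^m$, and satisfy those relations \eqref{mceq} which only involve levels $\le n$.
\end{definition}

There is a unique $0$-lift, and a compatible sequence of $n$-lifts is a map $T \to \mmc(X)$ lifting $g$ and extending $h$. For $n \ge 1$, set
\[
U^n:=(T \by \pd\Xi^n)\cup(S \by \Xi^n).
\]

\begin{lemma}\label{boundary}
Given an $(n-1)$-lift $f$, there is a unique map $b\colon U^n \to X^n$ which equals $h^n$ on $S \by \Xi^n$ and is given on the faces of $\Xi^n$ by
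\[
b(u*v)=f(u)*f(v), \qquad b(\pd^iu)=\pd^if(u).
\]
On $U^n$, it satisfies $pb=g^n$ and $\sigma^jb=f\sigma^j$ for all $j$. A map $x\colon T \by \Xi^n \to X^n$ extends $f$ to an $n$-lift if and only if
\begin{enumerate}
\item[(a)] $x|_{U^n}=b$ and $px=g^n$, and
\item[(b)] $\sigma^jx=f\sigma^j$ for $0 \le j<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Opposite faces are disjoint. For $i<j$, a simplex $t$ with $(t_i,t_j)$ equal to $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$ has the respective form
\begin{align*}
u*(v*w)&=(u*v)*w, & u*\pd^{j-i}v&=\pd^j(u*v),\\
\pd^i(u*v)&=(\pd^iu)*v, & \pd^i\pd^{j-1}u&=\pd^j\pd^iu.
\end{align*}
The two formulae for $b(t)$ are the two sides with $f(u),f(v),f(w)$ in place of $u,v,w$. They agree because these identities also hold in $X$. Since $h$ and $g$ satisfy \eqref{mceq}, the formulae agree with $h^n$ over $S$, and $pb=g^n$.

The equation $\sigma^jb=f\sigma^j$ holds over $S$ because it holds for $h$. On the face $\{t_i=0\}$, it holds because $\sigma^j$ is $\sigma^j\vee\id$ or $\id\vee\sigma^{j-i}$, and $f$ respects products and codegeneracies in levels $<n$. On the face $\{t_i=1\}$, it holds because $f$ commutes with $\sigma^j\pd^i\colon [n-1] \to [n-1]$.

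Finally, the new relations in an $n$-lift are generated by those for products and inner cofaces landing in level $n$, and for codegeneracies leaving it. Products with a factor in $\Xi^0$ impose nothing, so the requirements are (a) and (b).
\end{proof}

\begin{lemma}\label{lifting}
An $(n-1)$-lift extends to an $n$-lift if and only if there is a map $x\colon T \by \Xi^n \to X^n$ satisfying {\rm (a)}.
\end{lemma}
\begin{proof}
Given such an $x$, we modify it to satisfy (b). Both $f\sigma^j$ and $\sigma^jx$ lift $g^{n-1}\sigma^j$, so there are unique maps $e_j\colon T \by \Xi^n \to V^{n-1}$ with
\[
f\sigma^j=\sigma^jx+e_j \qquad (0 \le j<n).
\]
These vanish on $U^n$ by Lemma \ref{boundary}. For $k<j$, apply $\sigma^k$ to the $j$th equation and $\sigma^{j-1}$ to the $k$th. Since $\sigma^k\sigma^j=\sigma^{j-1}\sigma^k$ and the action is free, we get $\sigma^ke_j=\sigma^{j-1}e_k$.

Suppose that $e_k=0$ for all $k<j$. Then $\sigma^ke_j=0$ for $k<j$, so the cosimplicial identities in $V$ give
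\[
\sigma^j\pd^{j+1}e_j=e_j, \qquad \sigma^k\pd^{j+1}e_j=\pd^j\sigma^ke_j=0 \quad (k<j).
\]
(For $j=n-1$, this uses an outer coface, which exists in $V$.) The map $x+\pd^{j+1}e_j$ thus still satisfies (a), and its errors $e_k$ vanish for all $k \le j$. Making this replacement for $j=0,\dots,n-1$ in turn gives (b).
\end{proof}

\begin{corollary}\label{fibration}
For any $V$-torsor $X \to Y$, the map $\mmc(X) \to \mmc(Y)$ is a fibration. It is a trivial fibration if every $V^n$ is acyclic.
\end{corollary}
\begin{proof}
Condition (a) is a lifting problem for $U^n \subset T \by \Xi^n$ against $X^n \to Y^n$. By (S1) and (S2), it has a solution if $S \subset T$ is anodyne, or if $V^n$ is acyclic. Now apply Lemma \ref{lifting} inductively.
\end{proof}

\begin{corollary}\label{pi0}
If $W \to V$ is a surjection of simplicial abelian quasi-comonoids with every $W^n$ acyclic, then the image of $\mc(W) \to \mc(V)$ is the kernel of $\mc(V) \to \pi_0\mmc(V)$.
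\end{corollary}
\begin{proof}
By Corollary \ref{fibration} for $W \to 0$ and for $W \to V$, the map $\mmc(W) \to \mmc(V)$ is a fibration with contractible source. Its image is therefore the component of $0$.
\end{proof}

\subsection{Integration over cubes}

Let $[I^m]$ be the fundamental chain of the cube, the signed sum of its $m!$ non-degenerate $m$-simplices. Its boundary is $\sum_{j=1}^m(-1)^j([t_j=0]-[t_j=1])$. The group $\HH^q(I^m,\pd I^m;M)$ vanishes for $q \ne m$, and evaluation on $[I^m]$ identifies it with $M$ for $q=m$.

\begin{proposition}\label{integral}
For an abelian quasi-comonoid $C$ and $i \ge 1$, there is a natural isomorphism
\[
\pi_0\mmc(\cK^i(C))\cong\HH^{i+1}C.
\]
\end{proposition}
\begin{proof}
Set $P^q:=\mc(\cL^q(C))$ for $q \ge 0$. An element $f \in P^q$ is a sequence of normalised $C^n$-valued $q$-cochains $f^n$ on $\Xi^n$, satisfying \eqref{mceq}. The coboundary $\delta$ makes $P^{\bt}$ a complex with $\z^qP=\mc(\cK^q(C))$. Corollary \ref{pi0}, applied to $\delta\colon\cL^{i-1}(C) \to \cK^i(C)$, gives $\pi_0\mmc(\cK^i(C))=\HH^iP$.

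For $f \in P^q$ we have $f^n=0$ whenever $n \le q$, since $f^0=0$ and $\dim\Xi^n=n-1$ for $n \ge 1$. Hence $\sigma^jf^{q+1}=f^q\sigma^j=0$, and we may define
\[
{\textstyle\int}\colon P^q \to N^{q+1}C, \qquad {\textstyle\int} f:=f^{q+1}[I^q].
\]
It suffices to show that $\int$ is a surjective chain map, up to sign, whose kernel has no cohomology in degrees $\ge 1$.

\emph{It is a chain map.} Let $a=\int f$, and evaluate $f^{q+2}$ on the faces of $\Xi^{q+2}=I^{q+1}$. The face $\{t_j=1\}$ gives $\pd^ja$. On the face $\{t_j=0\}$, equation \eqref{additive} gives
\[
f^{q+2}(u*v)=f^j(u)*0+0*f^{q+2-j}(v).
\]
The first term vanishes unless $j=q+1$, when it contributes $\pd^{q+2}a$. The second vanishes unless $j=1$, when it contributes $\pd^0a$. Therefore
\[
{\textstyle\int}\delta f=-\pd^0a-\sum_{j=1}^{q+1}(-1)^j\pd^ja+(-1)^{q+1}\pd^{q+2}a=-da.
\]

For the other two claims, we use \S\ref{liftsn} with $S=\emptyset$ and $T=\Delta^0$.

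\emph{It is surjective.} Given $a \in N^{q+1}C$, set $f^n=0$ for $n \le q$. Let $f^{q+1}$ take the value $a$ on one positively oriented non-degenerate $q$-simplex of $I^q$, and $0$ on all other simplices. This cochain vanishes on $\pd I^q$ and is killed by every $\sigma^j$, so we have a $(q+1)$-lift for the torsor $\cL^q(C) \to 0$. A cochain on $\pd\Xi^n$ always extends to $\Xi^n$, so Lemma \ref{lifting} continues the sequence to an element $f \in P^q$ with $\int f=a$.

\emph{The kernel is exact in degrees $q \ge 1$.} Take $g \in \z^qP$ with $\int g=0$. We lift $g$ along the torsor $\delta\colon\cL^{q-1}(C) \to \cK^q(C)$, starting from the $q$-lift $f^0=\dots=f^q=0$. For $n>q$, condition (a) asks for a cochain $x$ on $\Xi^n$ with $x|_{\pd\Xi^n}=b$ and $\delta x=g^n$. If $\tilde{b}$ is the extension of $b$ by zero, then $x$ exists exactly when the class
\[
[g^n-\delta\tilde{b}] \in \HH^q(I^{n-1},\pd I^{n-1};C^n)
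\]
vanishes. For $n=q+1$ we have $b=0$, so the class is $\int g=0$. For $n>q+1$ the group is zero. Lemma \ref{lifting} thus gives $f \in P^{q-1}$ with $\delta f=g$, and $\int f=0$ because $f^q=0$.
\end{proof}

\section{Moduli from torsors}\label{modulisn}

\subsection{Central extensions}

\begin{definition}
Take surjections $A \to B \to \Lambda$ of simplicial $R$-algebras, with $\Lambda$ constant. Say that $A \to B$ is \emph{central over $\Lambda$} if its kernel $J$ is annihilated by $\ker(A \to \Lambda)$. Then $J^2=0$, and $J$ is a simplicial $\Lambda$-module.
\end{definition}

\begin{lemma}\label{torsor}
For $\omega \in \mc(E(\Lambda))$, each functor $\CC^n_{\omega}$ on $\Lambda$-modules is exact. If $A \to B$ is central over $\Lambda$ with kernel $J$, then $E_{\omega}(A) \to E_{\omega}(B)$ is a $\CC_{\omega}(J)$-torsor.
\end{lemma}
\begin{proof}
If $0 \to M' \to M \to M'' \to 0$ is exact, then $\Lambda\oplus M \to \Lambda\oplus M''$ is a square-zero extension whose pullback to $\Lambda$ is $\Lambda\oplus M'$. So $\CC^n_{\omega}(M) \to \CC^n_{\omega}(M'')$ is surjective by formal smoothness, with kernel $\CC^n_{\omega}(M')$ by homogeneity.

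Centrality makes $(a,j) \mapsto a+j$ an algebra homomorphism $A\by_{\Lambda}(\Lambda\oplus J) \to A$. This is an action of the group object $\Lambda\oplus J$ over $\Lambda$, and $(a,j) \mapsto (a,a+j)$ is an isomorphism onto $A\by_BA$. Applying $E_{\omega}$, and using \eqref{product} and homogeneity, we get an action for which
\[
E_{\omega}(A)\by\CC_{\omega}(J)\cong E_{\omega}(A)\by_{E_{\omega}(B)}E_{\omega}(A).
\]
Finally, $E_{\omega}(A) \to E_{\omega}(B)$ is surjective by formal smoothness.
\end{proof}

\begin{proposition}\label{central}
Let $A \to B$ be central over $\Lambda$ with kernel $J$, and let $F$ be one of $\mmc$, $\ddel$, $\mc$, $\del$. Then $F(E(A)) \to F(E(B))$ is a fibration. If $J$ is acyclic, this fibration is trivial for $\mmc$ and $\ddel$, and surjective for $\mc$ and $\del$.
\end{proposition}
\begin{proof}
We may assume that $\mc(E(\Lambda))$ is non-empty, as otherwise all the spaces are empty. Since $\mmc(E(\Lambda))$ is the set $\mc(E(\Lambda))$, we have
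\[
\mmc(E(A))=\coprod_{\omega\in\mc(E(\Lambda))}\mmc(E_{\omega}(A)),
\]
and likewise for $B$. If $J$ is acyclic then so is each $\CC^n_{\omega}(J)$, by exactness. The claims for $\mmc$ thus follow from Lemma \ref{torsor} and Corollary \ref{fibration}. They imply the claims for $\mc$, as every map of sets is a fibration.

We next show that $G(E(A)) \to G(E(B))$ is surjective, with kernel $\CC^0_{\omega}(J)$ for any choice of $\omega$. By Lemma \ref{torsor}, the fibre of $E^0(A) \to E^0(B)$ over $1$ consists of the elements $1+v$ for $v \in \CC^0_{\omega}(J)$. It is a group isomorphic to $\CC^0_{\omega}(J)$, because
\[
(1+u)*(1+v)=1*1+u*v=1+(u+v)
\]
by \eqref{additive}. Given a unit of $E^0(B)$, formal smoothness lets us lift it and its inverse to $y,z \in E^0(A)$. Then $y*z$ and $z*y$ lie in this group, so $y$ is a unit.

Lemma \ref{borel} now gives the claims for $\ddel$. Applied to the sets and groups of vertices, it shows that the map for $\del$ is a fibration. For $J$ acyclic that map is also surjective, since $\del(X)_k=\mc(X)\by (G(X)_0)^k$.
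\end{proof}

\subsection{Homogeneity and formal quasi-smoothness}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Lemma \ref{forms}, the functor $A \mapsto A^{\Delta}$ preserves fibre products and square-zero extensions, so $\uE$ is homogeneous. As $\mmc$, $\ddel$, $\mc$ and $\del$ preserve limits, all four composites are homogeneous.

Take a square-zero extension $A \to B$ in $d\cN^{\flat}_R$, and set
\[
\Lambda:=\HH_0B, \qquad J:=\ker(A^{\Delta} \to B^{\Delta}), \qquad \fn:=\ker(A^{\Delta} \to \Lambda).
\]
The ideal $\fn$ is nilpotent, because $J$ and $\fn/J$ are. Thus $A^{\Delta} \to B^{\Delta}$ is a composite of finitely many maps
\[
A^{\Delta}/\fn^{s+1}J \to A^{\Delta}/\fn^sJ \qquad (s \ge 0),
\]
each central over $\Lambda$. By Proposition \ref{central}, all four functors send $A \to B$ to a fibration.

If $A \to B$ is a tiny acyclic extension, then $\Lambda=\HH_0A$ and $\fn J=0$, while $J$ is acyclic by Lemma \ref{forms}. The last part of Proposition \ref{central} then gives the remaining assertions.
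\end{proof}

\subsection{Cohomology}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Write $C:=\CC_{\omega}(M)$, and let $F$ be one of $\mmc$, $\ddel$, $\mc$, $\del$. Since $F$ preserves limits,
\[
T_{\omega}(F(\uE),Q)=F(\CC_{\omega}(Q^{\Delta})).
\]

For $i \le 0$ we take $Q=M$, so $\CC_{\omega}(Q^{\Delta})=C$ is constant. By \eqref{additive}, the equation $\pd^1a=a*a$ for $a \in C^1$ says that $da=0$, and this forces $\sigma^0a=\sigma^0\sigma^0da=0$. So $\mmc(C)=\mc(C)=\z^1C$. An element $v \in G(C)=C^0$ sends $a$ to $v*a*(-v)=a-dv$. Hence $\ddel(C)=\del(C)$ is the nerve of a groupoid with $\pi_0=\HH^1C$ and $\pi_1=\HH^0C$, as required.

For $i>0$, set
\[
W:=\CC_{\omega}((\cone(M)[1-i])^{\Delta}), \qquad V:=\CC_{\omega}(M[-i]^{\Delta}).
\]
By Lemmas \ref{forms} and \ref{torsor}, $W \to V$ is surjective and each $W^n$ is acyclic. The group $\pi_0F(W)$ is a quotient of $\mc(W)$. Since $G(V)_0=\CC^0_{\omega}(0)=0$, the group $\pi_0F(V)$ is either $\mc(V)$ or $\pi_0\mmc(V)$. In all four cases, Corollary \ref{pi0} therefore gives
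\[
\DD^i_{\omega}(F(\uE),M)=\coker(\pi_0F(W) \to \pi_0F(V))=\pi_0\mmc(V).
\]

By Lemmas \ref{forms} and \ref{torsor} again, there is a surjection $V \to \CC_{\omega}(\cK^i(M))$ with levelwise acyclic kernel. Its target is $\cK^i(C)$, because $\CC_{\omega}$ is exact and $\cK^i(M)_k$ is the kernel of an integer matrix acting on a finite power of $M$. Corollary \ref{fibration} and Proposition \ref{integral} now give
\[
\pi_0\mmc(V)\cong\pi_0\mmc(\cK^i(C))\cong\HH^{i+1}C.
\]
All these isomorphisms are additive and natural in $M$, so they are $\Lambda$-linear.
\end{proof}

\begin{remark}
Theorem \ref{main} gives conditions (1) and (3) of the representability criterion \cite{dmc} Theorem 1.19 for $\ddel(\uE)$, and conditions (1), (2) and (4) of \cite{dmc} Theorem 1.31 for $\del(\uE)$. By part (3), the other conditions concern only the underived Deligne groupoid and the groups $\HH^*\CC_{\omega}(M)$. Those are the conditions which depend on the moduli problem, and they are checked, after sheafification, in \cite{dmc} \S 6.
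\end{remark}

\end{document}
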